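# A short proof that every element of a finite-dimensional simple algebra is a product of two commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Jang and Robert proved that every element of a finite-dimensional simple algebra that is not a field is a product of two additive commutators. We give a short proof that uses only Wedderburn's structure theorem and linear algebra, and makes no distinction between ground fields. The same proof applies to matrices of size at least two over an arbitrary division ring, which answers a question of Brešar, Gardella and Thiel. It also applies to division rings that have a noncentral element algebraic over the center.

## 1. Introduction

Rings are associative and unital. A *commutator* is an element $[x,y]=xy-yx$. We give a new proof of the following theorem.

**Theorem 1** (Brešar–Jang–Robert [BJR, Theorem 2.2]). *Every element of a finite-dimensional simple algebra that is not a field is a product of two commutators.*

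The paper [BJR] complements this theorem with infinite-dimensional $C^*$-algebra counterexamples, which we do not revisit.

### Previous work

By Wedderburn's theorem, the algebra is $M_n(D)$ for a division algebra $D$ that is finite-dimensional over its center $F$. The simplest earlier proof known to us is the one in [BJR]. It has four cases.

1. For $n=1$, the element is placed in a maximal subfield. If this subfield is inseparable over $F$, the proof invokes a theorem of Amitsur and Rowen [AR, Theorem 0.7] to write $1$ as a commutator.
2. If the subfield is separable, the proof uses the primitive element theorem, the dimension formula for maximal subfields, and a dimension count.
3. For $n\ge2$ and $D=F$, the statement is quoted from Botha [Bo, Theorem 4.1].
4. For $n\ge2$ and $D\ne F$, a factorization lemma for hyperplanes reduces the statement to a second theorem of Amitsur and Rowen [AR, Theorem 2.4]: noncentral elements of reduced trace zero in $M_n(D)$ are commutators.

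For $n\geq2$, Brešar, Gardella and Thiel had earlier proved the statement for every division ring $D$ with infinite center [BGT, Theorem 4.4]. Their proof uses Botha's theorem, induction on $n$, and Cohn's spectral theory over skew fields. They asked whether the assumption on the center can be removed [BGT, Question 4.6]. Lee and Son [LS, Section 3] treated finite centers with more than $n$ elements and left the general case open.

For $n=1$, Gardella and Thiel [GT, Question 5.9] asked whether the statement holds in every noncommutative division ring. Klep and Volčič [KV, Corollary 5.3] showed that it fails in free skew fields of characteristic zero.

### What is new

We prove the following two results directly.

**Theorem 2.** *Let $D$ be a division ring with a noncentral element $u$ such that $D$ is finite-dimensional as a right vector space over the centralizer of $u$. Then every element of $D$ is a product of two commutators.*

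**Theorem 3.** *Let $D$ be any division ring, commutative or not, and let $n\ge2$. Then every element of $M_n(D)$ is a product of two commutators.*

*Proof of Theorem 1.* Write the algebra as $M_n(D)$. If $n\ge2$, apply Theorem 3. If $n=1$, then $D$ is not commutative, so it has a noncentral element $u$. The centralizer of $u$ contains the ground field, so Theorem 2 applies. ∎

The theorems of Amitsur–Rowen and Botha are not used, nor is the theorem of Shoda and Albert–Muckenhoupt that trace-zero matrices over a field are commutators. Maximal subfields, separability and reduced traces play no role. Theorem 3 answers [BGT, Question 4.6] affirmatively.

## 2. Division rings

*Proof of Theorem 2.* The centralizer $C$ of $u$ is a division subring of $D$. The map $x\mapsto[u,x]$ is right $C$-linear and has the one-dimensional kernel $C$. Its image $H$ is therefore a right $C$-subspace of codimension one, and $H$ consists of commutators.

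Choose $v\in D$ with $c=[u,v]\ne0$, and write the given element as $a=gc$. If $g\in H$, we are done. Otherwise $D=H\oplus gC$, so $gv=h+g\gamma$ for some $h\in H$ and $\gamma\in C$. Put $z=v-\gamma$. Then $gz=h$ and $[u,z]=c$. In particular $z\neq0$, and
$$
a=h\,z^{-1}[u,z]=h\,[z^{-1}u,\,z]. \qquad ∎
$$

## 3. Matrices

Matrices act on the left of column vectors, and scalars act on the right. We write $e_i$ for the standard columns, $E_{ij}$ for the matrix units, and $\operatorname{tr}$ for the sum of the diagonal entries. The *cyclic shift* of size $m\ge1$ is the permutation matrix $P$ with $Pe_i=e_{i+1}$ for $i<m$ and $Pe_m=e_1$.

**Lemma 4.** *Let $R$ be a ring and let $n\geq 2$. Suppose that $M\in M_n(R)$ has trace zero, and that in some column of $M$ one off-diagonal entry is $1$ and the other off-diagonal entries are $0$. Then $M$ is a commutator.*

*Proof.* Put $m=n-1$. Conjugation by a permutation matrix preserves the trace, so we may assume that
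$$
M=\begin{pmatrix}\alpha&r\\ e_1&B\end{pmatrix},
$$
where $B\in M_m(R)$, $r$ is a row, and $\alpha=-\operatorname{tr}B$.

Let $P$ be the cyclic shift of size $m$. If $Z\in M_m(R)$ has rows $z_1,\dots,z_m$, then the $i$th row of $[P,Z]$ is $z_{i-1}-z_iP$, where $z_0=z_m$. Take $z_m=0$. Since $P$ is invertible, we can choose $z_1,\dots,z_{m-1}$ in turn so that $[P,Z]$ agrees with $B$ in the first $m-1$ rows. Thus
$$
[P,Z]=B+e_mb
$$
for some row $b$. The entries of $P$ are central, so $\operatorname{tr}[P,Z]=0$. Taking traces gives $be_m=\alpha$. With $s=(bZ-r)P^{-1}$, we obtain
$$
\left[\begin{pmatrix}0&b\\0&P\end{pmatrix},
\begin{pmatrix}0&s\\e_m&Z\end{pmatrix}\right]
=\begin{pmatrix}be_m&bZ-sP\\ Pe_m&[P,Z]-e_mb\end{pmatrix}
=M. \qquad ∎
$$

*Proof of Theorem 3.* Let $a\in M_n(D)$, and let $P$ be the cyclic shift of size $n$. By Lemma 4, $P$ and $P^{-1}$ are commutators. If $a$ is central, then $aP$ is also a commutator, and $a=(aP)P^{-1}$.

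Let $a$ be noncentral. Then $v$ and $av$ are linearly independent for some $v\in D^n$. Indeed, suppose $av\in vD$ for all $v$. Taking $v=e_i$ shows that $a$ is diagonal. Taking $v=e_i+e_jd$ then gives $a_{jj}d=da_{ii}$ for all $i\ne j$ and $d\in D$, so $a$ is central.

Being a product of two commutators is invariant under conjugation, so we may choose the basis of $D^n$ freely. If $n=2$, use the basis $v,av$. Then
$$
a=\begin{pmatrix}0&p\\1&q\end{pmatrix}
=\begin{pmatrix}0&-p\\1&0\end{pmatrix}
\begin{pmatrix}1&q\\0&-1\end{pmatrix}
=[E_{22},a]\,[E_{12},a].
$$

If $n\ge3$, use a basis beginning with $v,\ av-v$, so that $ae_1=e_1+e_2$. Working in this basis, put
$$
t=\operatorname{tr}(aP^{-1}),\qquad
x=a(P^{-1}-tE_{11}),\qquad
y=P+tE_{2n}.
$$
Since $P^{-1}E_{2n}=E_{1n}=E_{11}P$ and $E_{11}E_{2n}=0$, we have $xy=a$. Moreover,
$$
\operatorname{tr}x=t-a_{11}t=0,\qquad xe_2=e_1+e_2,
$$
and, since $n\geq3$,
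$$
\operatorname{tr}y=0,\qquad ye_1=e_2.
$$
By Lemma 4, both $x$ and $y$ are commutators. ∎

This completes the proof of Theorem 1.

## 4. A further consequence

**Corollary 5.** *If a division ring $D$ has a noncentral element $u$ that is algebraic over the center $F$, then every element of $D$ is a product of two commutators. In particular, this holds for every noncommutative division ring that is algebraic over its center.*

*Proof.* Let $C$ be the centralizer of $u$. By Theorem 2, it suffices to recall the standard fact that the right dimension of $D$ over $C$ is at most $[F(u):F]$.

The ring $S=D\otimes_FF(u)$ acts on $D$ by $(x\otimes k)y=xyk$. This module is simple, and its endomorphisms are the right multiplications by elements of $C$. Let $y_1,\dots,y_r\in D$ be right linearly independent over $C$. By the Jacobson density theorem, the left $D$-linear map
$$
S\to D^r,\qquad \sigma\mapsto(\sigma y_1,\dots,\sigma y_r),
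$$
is surjective. Hence $r\le[F(u):F]$. ∎

## 5. Sources of the ideas

The identity $z^{-1}[u,z]=[z^{-1}u,z]$, and the idea of finding the other factor in the image of $x\mapsto [u,x]$ by counting dimensions, come from the separable case of [BJR]. Our change is to take an arbitrary noncentral $u$ and count dimensions over its centralizer. The image is then a hyperplane, and neither a maximal subfield nor an inseparable case is needed.

Solving a commutator equation recursively against a shift matrix is classical; see [AM] and [Me]. Bordering a commutator by one row and column is also standard, and is used in the proof of [BGT, Theorem 4.4]. In Lemma 4, the row $b$ of the first matrix absorbs the error left by the recursion, so no induction on $n$ or supply of distinct central scalars is needed. Stasinski [St] makes a related use of adjustable entries in the first matrix, over principal ideal rings.

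The change of basis for noncentral matrices is standard; compare [AR, Proposition 1.8]. The $2\times2$ factorization is a special case of one in [BGT, Proposition 4.2]. The factorization $1=PP^{-1}$ appears for $n=3$ in [BGT, Lemma 4.3].
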